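\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[left=3.5cm, right=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\tw}[1]{\langle #1\rangle}

\title[A logarithmic bound for jets-separation thresholds]{A logarithmic bound for jets-separation thresholds on abelian varieties}
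\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(A,\ell)$ be a polarized abelian variety of dimension $g$ with Seshadri constant $\eps$. Alvarado proved that, in characteristic zero, its $p$-jets separation threshold is at most $p/\eps+g/\eps$. We extend this bound to every characteristic and show that the term $g/\eps$ can be replaced by $1+\log g$. We also show that the vanishing thresholds of the infinitesimal neighborhoods of any closed subscheme grow linearly up to a bounded error, although they need not be subadditive. Finally, we determine in characteristic zero when a single threshold computes $\eps$, and we prove a finiteness statement expected by Alvarado and Pareschi.
\end{abstract}

\maketitle

\section{Introduction}

In this article we sharpen the comparison, due to Alvarado \cite{Alv}, between vanishing thresholds and Seshadri constants on abelian varieties. The simplest of these thresholds is the basepoint-freeness threshold of Jiang-Pareschi \cite{JP}. Its higher order versions control the separation of jets and the surjectivity of higher Gauss-Wahl maps.

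To state our results, let $A$ be a $g$-dimensional abelian variety over an algebraically closed field $k$, and let $L$ be an ample line bundle with class $\ell$. For a coherent sheaf $\FF$, put
$$\nu_\ell(\FF)=\inf\{t\in\Q_{\geq0}:\FF\tw{t\ell}\text{ is IT(0)}\}$$
(see Section 2.1). For a closed subscheme $Z$ with ideal $I_Z$, write $\beta(Z^{(p)},\ell)=\nu_\ell(I_Z^{p+1})$. The \emph{$p$-jets separation threshold} is $\beta_p(\ell)=\nu_\ell(I_0^{p+1})$, where $I_0$ is the ideal of the origin. Thus $L^m$ separates $p$-jets at every point whenever $m>\beta_p(\ell)$. We denote by $\eps(I_Z,L)$ the Seshadri constant of $I_Z$, and put $\eps(\ell)=\eps(I_0,L)$.

The main theorem of \cite{Alv} has three parts. First, $\eps(I_Z,L)$ lies between the upper limit and the supremum of the numbers $(p+1)/\beta(Z^{(p)},\ell)$. Second, if $\dim Z\leq1$ then the thresholds are subadditive, that is,
\begin{equation}\label{subadd}
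\beta(Z^{(p+r+1)},\ell)\leq\beta(Z^{(p)},\ell)+\beta(Z^{(r)},\ell),
\end{equation}
and those numbers converge to their supremum. Third, in characteristic zero,
\begin{equation}\label{known}
\frac{p+1}{\eps(\ell)}\leq\beta_p(\ell)\leq\frac{p+g}{\eps(\ell)}.
\end{equation}
The upper bound comes from Nadel vanishing, and it is the one used in the recent work \cite{Alv2}. Its error term $g/\eps(\ell)$ can be as large as $g$. Our main result makes the error logarithmic. Throughout, $\log$ is the natural logarithm.

\begin{theorem}\label{A}
Let $(A,\ell)$ be a $g$-dimensional polarized abelian variety in any characteristic. Write $\eps=\eps(\ell)$ and $\beta_0=\beta_0(\ell)$. Then for every $p\geq0$,
$$\frac{p+1}{\eps}\leq\beta_p(\ell)\leq\frac p\eps+\min\left\{\frac1\eps\Big(g-1+\frac{\eps^g}{(\ell^g)}\Big),\ (1+\log g)\beta_0,\ \beta_0\log_2\Big(e+\frac{eg}{\eps\beta_0}\Big)\right\}.$$
In particular,
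$$\beta_p(\ell)\leq\frac p\eps+1+\log g.$$
\end{theorem}

Since $\eps^g\leq(\ell^g)$, the first term of the minimum gives \eqref{known} in every characteristic, which answers \cite[Question 7.3]{Alv}. It improves \eqref{known} strictly unless $\eps^g=(\ell^g)$. The other two terms give a much larger gain when $\eps\beta_0$ is small compared with $g$. For instance, a complex hyperelliptic Jacobian has $\eps=2g/(g+1)$ by \cite{Deb}. For it, \eqref{known} determines $\beta_p$ up to about $g/2$, whereas Theorem \ref{A} determines it up to $1+\log g$. We do not know whether the logarithm can be removed (see Section 7).

The theorem is proved in positive characteristic and then lifted to characteristic zero. We use the exponents of initial monomials of sections, as in the theory of Newton-Okounkov bodies \cite{LM,KL}, together with Frobenius powers of ideals, as in \cite{MS,Mur}. The key point is that $\beta_0$ forces the Newton-Okounkov body of a small multiple of $\ell$ to carry most of the mass of the exponential distribution. By Gr\"unbaum's inequality this body then reaches the barycenter $(1,\dots,1)$ of that distribution. Along the way we identify $(p+1)/\beta_p(\ell)$ with a Frobenius-Seshadri constant (Corollary \ref{FS}), which answers \cite[Question 7.4]{Alv}.

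Our second result settles what happens when the hypothesis $\dim Z\leq1$ is dropped.

\begin{theorem}\label{B}
Let $\emptyset\neq Z\subsetneq A$ be a closed subscheme, in any characteristic.
\begin{enumerate}
\item There is a constant $C$ such that for all $p\geq0$,
$$\frac{p+1}{\eps(I_Z,L)}\leq\beta(Z^{(p)},\ell)\leq\frac{p+1}{\eps(I_Z,L)}+C.$$
Hence $\eps(I_Z,L)$ is both the limit and the supremum of $(p+1)/\beta(Z^{(p)},\ell)$.
\item Inequality \eqref{subadd} holds for every $Z$ if $g\leq3$. For each $g\geq4$ there is an example with $\dim Z=2$, $\beta(Z,\ell)\leq1$ and $\beta(Z^{(1)},\ell)\geq4$.
\end{enumerate}
\end{theorem}

Part (1) is an analogue of Niu's bound for the regularity of powers of ideal sheaves \cite{Niu}, which refines \cite{CEL}, and we follow their use of Fujita vanishing. Part (2) parallels the failure of subadditivity for the regularity of homogeneous ideals \cite{Stu}.

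Next we ask how much of $\eps(\ell)$ is seen by a single threshold. We say that a $d$-dimensional irreducible subvariety $V\ni0$, with $d>0$, \emph{computes} $\eps(\ell)$ if $(\ell^d\cdot V)=\eps(\ell)^d\mult_0V$. Such a $V$ always exists \cite[Proposition 5.1.9]{Laz}.

\begin{theorem}\label{C}
Assume that $\operatorname{char}k=0$. If a $d$-dimensional subvariety computes $\eps=\eps(\ell)$, then
$$\liminf_{p\to\infty}\big(\eps\beta_p(\ell)-p\big)\geq\frac{d+1}2.$$
Moreover, the following are equivalent:
\begin{enumerate}[label=\alph*)]
\item $\beta_p(\ell)=(p+1)/\eps$ for some $p$;
\item $\beta_p(\ell)=(p+1)/\eps$ for all $p\gg0$;
\item every subvariety computing $\eps$ is an elliptic curve.
\end{enumerate}
\end{theorem}

So the supremum in Theorem \ref{B} is attained only in special cases. Nevertheless, a given upper bound for $\eps(\ell)$ can be tested at a fixed order.

\begin{theorem}\label{D}
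Fix the field $k$, the dimension $g$ and a real number $\tau>0$. There is an integer $p_0$ such that, for all $p\geq p_0$ and all $g$-dimensional polarized abelian varieties $(A,\ell)$ of any degree,
$$\eps(\ell)\leq\tau\iff\beta_p(\ell)\geq\frac{p+1}\tau.$$
\end{theorem}

This answers \cite[Question 7.2]{Alv} and confirms an expectation of Alvarado-Pareschi \cite[\S1.3]{AP}, who proved the case $\tau=1$ in characteristic zero with $p_0=2$. Our $p_0$ is not effective.

The article is organized as follows. Section 2 contains background and a differentiation lemma. We prove Theorem \ref{B} in Section 3, Theorem \ref{A} in Section 4, and Theorems \ref{C} and \ref{D} in Section 5. Section 6 gives an application to Gauss-Wahl maps, and Section 7 discusses what remains open.

\section{Preliminaries}

We write $\lambda_b$ for multiplication by $b$ on an abelian variety, and $P_\alpha$ for the line bundle corresponding to $\alpha\in\operatorname{Pic}^0(A)$. We will use that $L^m\otimes P_\alpha$ is globally generated for $m\geq2$ and very ample for $m\geq3$. We fix regular parameters $x_1,\dots,x_g$ at the origin, and transport them to other points by translation. For $c\in\N^g$, where $\N=\Z_{\geq0}$, we put $|c|=\sum c_i$.

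\subsection{$\Q$-twisted sheaves}

A coherent sheaf $\FF$ is IT(0) if $H^i(\FF\otimes P_\alpha)=0$ for all $i>0$ and all $\alpha$. It is GV if, for each $i>0$, the locus of $\alpha$ where this group is nonzero has codimension at least $i$. For $t=a/b$ with $b>0$, the $\Q$-twisted sheaf $\FF\tw{t\ell}$ is IT(0), or GV, if $\lambda_b^*\FF\otimes L^{ab}$ is. The following facts hold in any characteristic.
\begin{enumerate}[label=(P\arabic*)]
\item If $f$ is an isogeny onto $A$, then $\FF\tw{t\ell}$ is IT(0) if and only if $(f^*\FF)\tw{tf^*\ell}$ is. Indeed, IT(0) means that the Fourier-Mukai transform is concentrated in degree zero, and this transform exchanges $f^*$ with direct image under the dual isogeny \cite[(3.4)]{Muk}.
\item $\FF\tw{t\ell}$ is GV if and only if $\FF\tw{t'\ell}$ is IT(0) for all $t'>t$ (\cite[Theorem 5.2]{JP}, \cite[Theorem 2.6]{Alv}). In particular, $\FF\tw{t\ell}$ is IT(0) for all rational $t>\nu_\ell(\FF)$.
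\item $\beta_p(\ell)\leq(p+1)\beta_0(\ell)\leq p+1$ \cite[Corollary 3.9]{Alv}.
\end{enumerate}
If $J$ is the ideal of a finite subscheme, then $J\otimes L^m$ with $m>0$ is IT(0) if and only if the restriction map $H^0(L^m\otimes P_\alpha)\to H^0(L^m\otimes P_\alpha\otimes\OO_A/J)$ is surjective for all $\alpha$. It is GV if and only if this map is surjective for some $\alpha$.

\subsection{Seshadri constants}

Let $\sigma:X\to A$ be the blow-up of an ideal $0\neq I\subsetneq\OO_A$, and write $I\OO_X=\OO_X(-E)$. Then
$$\eps(I,L)=\sup\{u:\sigma^*L-uE\text{ is nef}\}\in(0,\infty),$$
and $\sigma^*L-uE$ is ample exactly when $0<u<\eps(I,L)$. For $n\gg0$ we have $R\sigma_*\OO_X(-nE)=I^n$ \cite[Lemma 3.3]{CEL}. The number $\eps(\ell)$ is also the infimum of $(\ell\cdot C)/\mult_0C$ over irreducible curves $C$ through the origin.

\begin{lemma}\label{open}
Let $t,u$ be positive rational numbers. Consider an abelian scheme over a Noetherian base, with a relatively ample line bundle. Then each of the conditions ``$I_0^{p+1}\tw{t\ell}$ is IT(0)'' and ``$\eps(\ell)>u$'' on the geometric fibers defines an open subset of the base. The second assertion holds for the Seshadri constant along a section of any smooth projective family.
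\end{lemma}

\begin{proof}
The sheaf $\lambda_b^*I_0^{p+1}$ is flat over the base. So the first assertion follows from semicontinuity and the properness of the dual abelian scheme. The second is the openness of ampleness, applied to the blow-up of the section.
\end{proof}

Both conditions are unaffected by extensions of the algebraically closed ground field.

\subsection{Differentiation of sections}

The next lemma is a form, valid in any characteristic, of the differentiation technique of \cite{EKL,Nak}.

\begin{lemma}\label{diff}
Let $0\neq s\in H^0(L^m)$ and $z\in A$, and let $f(x)$ be the initial form of $s$ at $z$. There are sections $s_c\in H^0(L^{m+2})$, for $c\in\N^g$, such that:
\begin{enumerate}[label=\roman*)]
\item $\ord_ws_c\geq\ord_ws-|c|$ for every $w\in A$;
\item up to a nonzero constant, the homogeneous part of degree $\ord_zs-|c|$ of $s_c$ at $z$ is the coefficient of $y^c$ in $f(x+y)$.
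\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=\operatorname{Spec}\widehat\OO_{A,0}=\operatorname{Spec}k[[y_1,\dots,y_g]]$, and let $\mu:A\times T\to A$ be the addition map. The line bundle $\mathrm{pr}_A^*L^{m+2}\otimes\mu^*L^{-m}$ restricts to $L^2$ on the closed fiber. Since $L^2$ is globally generated and $H^1(L^2)=0$, this bundle has a section $h$ with $h(z,0)\neq0$. Write
$$h\cdot\mu^*s=\sum_cs_c\,y^c\in H^0(L^{m+2})\otimes k[[y]].$$
This section vanishes at $(w,0)$ to order at least $\ord_ws$, which gives i). The group law is additive to first order, so the initial form at $(z,0)$ is a nonzero multiple of $f(x+y)$. This gives ii).
\end{proof}

\section{Vanishing thresholds of arbitrary subschemes}

In this section we prove Theorem \ref{B}. We write $I=I_Z$ and $n=p+1$, and let $\sigma:X\to A$ be the blow-up of $I$.

\begin{proof}[Proof of Theorem \ref{B}(1)]
Put $\eps=\eps(I,L)$. Let $t=a/b>\nu_\ell(I^n)$, and consider $\mathcal G=\lambda_b^*I^n\otimes L^{ab+3g}$. By (P1) and (P2), the sheaf $\mathcal G\otimes L^{-3i}$ is IT(0) for $1\leq i\leq g$. Hence $\mathcal G$ is $0$-regular with respect to the very ample bundle $L^3$, so it is globally generated.

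As $\lambda_b$ is flat, the base change $X_b\to X$ of $\lambda_b$ is a finite cover by the blow-up of $\lambda_b^*I$. The pullback to $X_b$ of
$$(t+3g/b^2)\,\sigma^*L-nE$$
is numerically equivalent to a line bundle which is a quotient of the pullback of $\mathcal G$. Therefore this class is nef. We may multiply $a$ and $b$ by an arbitrarily large integer, so $t\sigma^*L-nE$ is nef. This proves that $\nu_\ell(I^n)\geq n/\eps$.

For the upper bound, fix an integer $m_0$ such that $H=m_0\sigma^*L-E$ is ample. By Fujita's vanishing theorem \cite{Fuj}, which holds in any characteristic, there is $r$ such that $H^i(X,rH+N)=0$ for all $i>0$ and all nef divisors $N$. For $n\geq r$, put $m=rm_0+\lceil(n-r)/\eps\rceil$. Then $m\sigma^*L-nE-rH$ is nef, and it remains nef after adding $\sigma^*P_\alpha$. Thus for $n\gg0$,
$$H^i(A,I^n\otimes L^m\otimes P_\alpha)=H^i(X,\sigma^*(L^m\otimes P_\alpha)(-nE))=0\qquad(i>0).$$
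So $\nu_\ell(I^n)\leq n/\eps+rm_0+1$ for $n\gg0$. Enlarging the constant covers the finitely many remaining $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Suppose that $g\leq3$. Write $I=J\cdot\OO_A(-D)$, where $D\geq0$ is a divisor and $J$ defines a subscheme of dimension at most one. We use two results recalled or proved in \cite{Alv}. The derived tensor product of two GV sheaves is GV \cite[Theorem 2.7]{Alv}. Also, if $J_1,J_2$ define subschemes of dimension at most one and $M$ is any line bundle such that $J_1\otimes^{\mathbf L}J_2\otimes M$ is GV, then $J_1J_2\otimes M$ is GV \cite[Lemma 3.8]{Alv}.

Assume that $I^{p+1}\tw{s\ell}$ and $I^{r+1}\tw{t\ell}$ are GV. Pull back by some $\lambda_b$ making both twists integral, and absorb the multiples of $D$ into $M$. The two results show that $I^{p+r+2}\tw{(s+t)\ell}$ is GV. This proves \eqref{subadd}.

Now let $g\geq4$. Take $A=B\times B'$, where $B$ is an abelian surface with a very ample bundle $M$ of class $\theta$, and $(B',\eta)$ is a polarized abelian variety of dimension $g-2$. Put $\ell=\theta\boxtimes3\eta$. Let $\mm$ be the ideal of the origin of $B'$, and let $y_1,\dots,y_{g-2}$ be regular parameters there. Choose nonzero $f_0,f_1,f_2\in H^0(M)$ such that the divisors of $f_0f_2$ and $f_1$ have no common component. Define $Z$ by
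$$I=\mm^3\OO_A+(f_0y_1^2,\ f_1y_1y_2,\ f_2y_2^2).$$
Its support is $B\times\{0\}$.

Let $J\supseteq\mm^n\OO_A$ be an ideal, and let $t=a/b>n/3$ with $b$ invertible in $k$. We claim that
\begin{equation}\label{push}
J\tw{t\ell}\text{ is IT(0)}\iff\big(\mathrm{pr}_{B*}(J/\mm^n\OO_A)\big)\tw{t\theta}\text{ is IT(0)}.
\end{equation}
Indeed, $(\mm^n\OO_A)\tw{t\ell}$ is IT(0) by (P3) and the K\"unneth formula, so we may replace $J$ by $J/\mm^n\OO_A$ on the left. As $\lambda_b$ is \'etale, the pullback of this sheaf is a direct sum indexed by $B'[b]$. Each summand has direct image $\lambda_b^*\mathrm{pr}_{B*}(J/\mm^n\OO_A)$ on $B$. Line bundles coming from $B'$ are trivial on finite subschemes of $B'$, and the claim follows.

We have $\mathrm{pr}_{B*}(I/\mm^3\OO_A)\simeq(M^{-1})^{\oplus3}$, so \eqref{push} gives $\nu_\ell(I)\leq1$. On the other hand, $\mathrm{pr}_{B*}(I^2/\mm^6\OO_A)$ is a direct sum of ideals of $\OO_B$, one for each monomial in the $y_i$. The summand corresponding to $y_1^2y_2^2$ is $K=(f_0f_2,f_1^2)$, which has the Koszul resolution
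$$0\to M^{-4}\to(M^{-2})^{\oplus2}\to K\to0.$$
For $2<t=a/b<4$ we obtain $H^1(\lambda_b^*K\otimes M^{ab})\simeq H^2(\lambda_b^*M^{-4}\otimes M^{ab})\neq0$. By \eqref{push} and (P2), $\nu_\ell(I^2)\geq4$.
\end{proof}

\section{Jets-separation thresholds}

In this section we prove Theorem \ref{A}. We write $\eps=\eps(\ell)$, $\beta_p=\beta_p(\ell)$, and $\mm$ for the maximal ideal of $\OO=\OO_{A,0}$.

\subsection{Initial exponents}

Order $\N^g$ first by $|c|$ and then lexicographically. For a nonzero section $s$ of a line bundle, let $v(s)$ be the least exponent in its expansion at the origin. It does not depend on the local trivialization, and $v(ss')=v(s)+v(s')$. For $m\geq1$ put
$$\Gamma_m=\{v(s):0\neq s\in H^0(L^m)\}.$$
Then $\Gamma_m+\Gamma_{m'}\subseteq\Gamma_{m+m'}$. By Gaussian elimination, $\#\Gamma_m=h^0(L^m)$ and
\begin{equation}\label{rank}
\#\{c\in\Gamma_m:|c|\leq n\}=\operatorname{rank}\big(H^0(L^m)\to\OO/\mm^{n+1}\big).
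\end{equation}
In particular,
\begin{equation}\label{simplex}
m>\beta_n\ \Longrightarrow\ \Gamma_m\supseteq\{c\in\N^g:|c|\leq n\}.
\end{equation}
For $S\subseteq\{1,\dots,g\}$, let $c_S$ be the vector obtained from $c$ by replacing the entries outside $S$ by zero. The following stability property is in the spirit of the results of \cite{FL} at very general points.

\begin{lemma}\label{proj}
If $c\in\Gamma_m$, then $c_S\in\Gamma_{m+2}$ for every $S$.
\end{lemma}

\begin{proof}
Take $s$ with $v(s)=c$, apply Lemma \ref{diff} with $z=0$, and put $c'=c-c_S$. The coefficient of $y^{c'}$ in $(x+y)^a$ is $\prod_i\binom{a_i}{c'_i}x^{a-c'}$. For $a=c$ this is exactly $x^{c_S}$. The other exponents $a$ in the initial form of $s$ satisfy $a>c$, so they contribute only exponents $a-c'>c_S$. Hence $v(s_{c'})=c_S$.
\end{proof}

The error term of Theorem \ref{A} will be an upper bound for
$$\rho=\inf\left\{\frac m{\min_ic_i}\ :\ m\geq1,\ c\in\Gamma_m,\ \min_ic_i>0\right\}.$$
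This number is finite by \eqref{simplex}.

\subsection{Frobenius powers}

In this subsection and the next, $\operatorname{char}k>0$ and $q$ denotes a power of the characteristic. For an ideal $J$, we write $J^{[q]}$ for the ideal generated by the $q$-th powers of its elements.

\begin{lemma}\label{frob}
We have $\nu_\ell\big((I_0^{p+1})^{[q]}\big)=q\beta_p$.
\end{lemma}

\begin{proof}
The pair $(A^{(q)},L^{(q)})$ is obtained from $(A,L)$ by an automorphism of $k$, so it has the same thresholds. The relative Frobenius $F:A\to A^{(q)}$ is an isogeny with $F^*L^{(q)}=L^q$ and $F^*I_0^{p+1}=(I_0^{p+1})^{[q]}$. Now apply (P1).
\end{proof}

Let $q_m$ be the largest $q$ for which $H^0(L^m)$ surjects onto $L^m\otimes\OO_A/(I_x^{p+1})^{[q]}$. The Frobenius-Seshadri constant of \cite{MS,Mur} is
$$\eps_F^p(L,x)=\limsup_{m\to\infty}\frac{(p+1)(q_m-1)}m.$$

\begin{corollary}\label{FS}
For every $x\in A$ we have $\eps_F^p(L,x)=(p+1)/\beta_p(\ell)$.
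\end{corollary}

\begin{proof}
After a translation we may assume that $x=0$. The sheaf $(I_0^{p+1})^{[q_m]}\otimes L^m$ is GV, so $q_m\beta_p\leq m$ by (P2) and Lemma \ref{frob}. Conversely, $q_m\geq q$ for $m=\lfloor q\beta_p\rfloor+1$.
\end{proof}

\begin{prop}\label{criterion}
For every $p\geq0$ we have $\beta_p\leq p/\eps+\rho$.
\end{prop}

\begin{proof}
Fix $t>\rho$, and choose $c\in\Gamma_m$ with $m/\min_ic_i<t$. Replacing $(m,c)$ by a multiple, we may assume that $(m+2)/\min_ic_i<t$. By \eqref{simplex} there is $m_1$ such that $\Gamma_{m_1}$ contains all $r'\in\N^g$ with $r'_i<c_i$ for every $i$.

The ring $\OO/(\mm^{p+1})^{[q]}$ has as a basis the monomials with exponents
\begin{equation}\label{stair}
qa+r,\qquad a\in\N^g,\quad|a|\leq p,\quad r\in\{0,\dots,q-1\}^g.
\end{equation}
Given such an exponent, write $r_i=k_ic_i+r'_i$ with $0\leq r'_i<c_i$. Put $K=\max_ik_i$ and $S_j=\{i:k_i\geq j\}$. By Lemma \ref{proj},
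$$r=r'+\sum_{j=1}^Kc_{S_j}\in\Gamma_{m_1+K(m+2)},\qquad\text{and}\qquad K(m+2)\leq qt.$$
By \eqref{simplex}, the vector $qa$ lies in $\Gamma_{m'}$ for $m'=\lfloor\beta_{qp}\rfloor+1$. Theorem \ref{B}(1) gives $m'\leq(qp+1)/\eps+C+1$.

It follows that every exponent \eqref{stair} lies in $\Gamma_n$ for some $n\leq N_q$, where $N_q$ is an integer with $N_q=q(p/\eps+t)+O(1)$ as $q\to\infty$. For each $\alpha$, the bundle $L^{N_q+2-n}\otimes P_\alpha$ has a section not vanishing at the origin. So every exponent \eqref{stair} is the value of $v$ on a section of $L^{N_q+2}\otimes P_\alpha$.

The images of these sections in $\OO/(\mm^{p+1})^{[q]}$ are triangular with respect to the ordered monomial basis, so they span. Thus $(I_0^{p+1})^{[q]}\otimes L^{N_q+2}$ is IT(0), and Lemma \ref{frob} gives $q\beta_p\leq N_q+2$. We conclude by letting $q\to\infty$ and then $t\to\rho$.
\end{proof}

\subsection{The convex estimate}

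For $u,\kappa>0$ put
$$R(u,\kappa)=\min\left\{\frac1u\Big(g-1+\frac{u^g}{(\ell^g)}\Big),\ (1+\log g)\kappa,\ \kappa\log_2\Big(e+\frac{eg}{u\kappa}\Big)\right\}.$$
We will use the following form of Gr\"unbaum's inequality (\cite{Gru}, \cite[Lemma 5.4]{LV}): a real random variable with a log-concave density is at least its mean with probability at least $1/e$.

\begin{prop}\label{estimate}
If $0<u\leq\eps$ and $\kappa\geq\beta_0$, then $\rho\leq R(u,\kappa)$.
\end{prop}

\begin{proof}
We may assume that $\rho>0$. The closure $\Delta$ of $\bigcup_m\frac1m\Gamma_m$ in $\R^g$ is convex. By the definition of $\rho$, it is disjoint from the open orthant $\{a:a_i>1/\rho\text{ for all }i\}$. A linear form $\xi$ separating the two sets is bounded below on the orthant, so its coefficients are non-negative. After rescaling it, we have
\begin{equation}\label{xi}
\xi_i\geq0,\qquad\sum_i\xi_i=\rho,\qquad\xi\cdot c\leq m\quad\text{for all }m\text{ and all }c\in\Gamma_m.
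\end{equation}
Applying \eqref{simplex} to $n$ times the $i$-th basis vector gives $n\xi_i\leq\beta_n+1$. Letting $n\to\infty$ and using Theorem \ref{B}(1), we get
\begin{equation}\label{xismall}
0\leq u\xi_i\leq1.
\end{equation}

\emph{The first bound.} If all the $\xi_i$ are positive, then
$$\frac{(\ell^g)}{g!}m^g=\#\Gamma_m\leq\#\{c\in\N^g:\xi\cdot c\leq m\}=\frac{m^g}{g!\prod_i\xi_i}+o(m^g).$$
Hence $\prod_i\xi_i\leq1/(\ell^g)$, and this also holds if some $\xi_i$ is zero. Numbers $y_i\in[0,1]$ satisfy $\sum_iy_i\leq g-1+\prod_iy_i$. Taking $y_i=u\xi_i$ gives $u\rho\leq g-1+u^g/(\ell^g)$.

\emph{A probabilistic inequality.} Let $X_1,\dots,X_g$ be independent exponential random variables of mean one, and put $Y=\sum_i\xi_iX_i$. We claim that
\begin{equation}\label{mass}
\Prob(Y\leq t\kappa)\geq(1-e^{-t})^g\qquad\text{for all }t>0.
\end{equation}
Put $m=\lfloor q\kappa\rfloor+1$. By Lemma \ref{frob}, $H^0(L^m)$ surjects onto $\OO/\mm^{[q]}$. It therefore surjects onto $\OO/(\mm^{[q]}+\mm^{n+1})$ for every $n$, and \eqref{rank} gives
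$$\#\{c\in\Gamma_m:|c|\leq n\}\geq\#\{c\in\{0,\dots,q-1\}^g:|c|\leq n\}.$$
For $0<z<1$, multiply by $(1-z)^{g+1}z^n$ and sum over $n\geq0$. Together with \eqref{xi}, this yields
$$(1-z)^g\sum_{c\in\N^g,\ \xi\cdot c\leq m}z^{|c|}\ \geq\ (1-z)^g\sum_{c\in\Gamma_m}z^{|c|}\ \geq\ (1-z^q)^g.$$
Take $z=e^{-t/q}$. The right side is then $(1-e^{-t})^g$. The left side is the probability that $\sum_i\xi_i\lfloor qX_i/t\rfloor\leq m$. This event implies that
$$Y\leq t(m+\rho)/q\leq t\kappa+t(1+\rho)/q.$$
Letting $q\to\infty$ proves \eqref{mass}.

\emph{The second bound.} The variable $Y$ has mean $\rho$, and its density is log-concave, being a convolution of log-concave densities. Gr\"unbaum's inequality and \eqref{mass} with $t=\rho/\kappa$ give
$$1-e^{-1}\geq\Prob(Y\leq\rho)\geq(1-e^{-\rho/\kappa})^g\geq1-ge^{-\rho/\kappa}.$$
Hence $\rho\leq(1+\log g)\kappa$.

\emph{The third bound.} We have $1+y\geq2^y$ for $y\in[0,1]$. So Markov's inequality for $e^{-uY}$ and \eqref{xismall} give
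$$\Prob(Y\leq t\kappa)\leq e^{ut\kappa}\prod_i(1+u\xi_i)^{-1}\leq e^{ut\kappa}\,2^{-u\rho}.$$
Choose $t=\log(1+g/(u\kappa))$. Then $(1-e^{-t})^g=(1+u\kappa/g)^{-g}\geq e^{-u\kappa}$. By \eqref{mass} we obtain $\rho\log2\leq\kappa(1+t)$, which is the third bound.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{A}]
The lower bound is a case of Theorem \ref{B}(1). In particular $\beta_0>0$. In positive characteristic, the upper bound $\beta_p\leq p/\eps+R(\eps,\beta_0)$ follows from Propositions \ref{criterion} and \ref{estimate}.

Suppose that $\operatorname{char}k=0$. Fix rational numbers $u,\kappa,t$ with
$$0<u<\eps,\qquad\kappa>\beta_0,\qquad t>p/u+R(u,\kappa).$$
Spread out $(A,L)$ to an abelian scheme with a relatively ample line bundle over the spectrum $S$ of a finitely generated subring of $k$. By Lemma \ref{open} we may shrink $S$ so that every geometric fiber has Seshadri constant greater than $u$ and basepoint-freeness threshold at most $\kappa$.

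Consider the geometric fiber over a closed point of $S$. It has positive characteristic, and the same dimension and degree as $(A,\ell)$. By Propositions \ref{criterion} and \ref{estimate}, its $p$-jets separation threshold is less than $t$. So $I_0^{p+1}\tw{t\ell}$ is IT(0) on this fiber. By Lemma \ref{open} the same holds on the geometric generic fiber, and hence on $A$. Thus $\beta_p\leq t$. As $R$ is continuous, we conclude that $\beta_p\leq p/\eps+R(\eps,\beta_0)$.

The last assertion of the theorem follows from $\beta_0\leq1$.
\end{proof}

\section{Seshadri constants at finite order}

In this section we prove Theorems \ref{C} and \ref{D}. From now on $\sigma:X\to A$ is the blow-up of the origin, and we omit the notation for pullbacks of divisors.

\subsection{Equality in the lower bound}

Assume that $\operatorname{char}k=0$, and consider the nef class $N=\eps^{-1}L-E$ on $X$. It is ample on $E$, and on subvarieties disjoint from $E$. So the positive-dimensional subvarieties on which $N$ has top self-intersection zero are exactly the strict transforms of the subvarieties computing $\eps$.

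\begin{proof}[Proof of Theorem \ref{C}]
Write $\beta_{n-1}=(n+c_n)/\eps$. By Theorem \ref{A}, $0\leq c_n\leq g-1$. Let $V$ compute $\eps$, with dimension $d$, multiplicity $\mu$ at the origin, and strict transform $\tilde V$. Then
$$(N^d\cdot\tilde V)=0,\qquad(\eps^{-1}L\cdot N^{d-1}\cdot\tilde V)=(E\cdot N^{d-1}\cdot\tilde V)=\mu.$$

Let $\chi_V(t)$ be the Hilbert polynomial of $V$, and let $P(n)$ be the polynomial giving the length of $\OO_V/I_0^n\OO_V$ for large $n$. Take $n\gg0$ and $t=a/b>\beta_{n-1}$. Then $\OO_V\tw{t\ell}$ is IT(0), so $H^0(\lambda_b^*\OO_V\otimes L^{ab})$ has dimension $b^{2g}\chi_V(t)$. This space surjects onto $\lambda_b^*(\OO_V/I_0^n\OO_V)$, because $H^0(A,L^{ab})$ does. Hence $\chi_V(t)\geq P(n)$.

We extend Euler characteristics polynomially to real classes. Then $\chi(\tilde V,tL-nE)=\chi_V(t)-P(n)$. Letting $t\to\beta_{n-1}$, we obtain
$$\chi(\tilde V,D_n)\geq0,\qquad\text{where }D_n=nN+c_n\eps^{-1}L.$$
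Let $\pi:W\to\tilde V$ be a resolution. The sheaves $R^i\pi_*\OO_W$ with $i>0$ are supported in dimension at most $d-2$. The sheaf $\pi_*\OO_W/\OO_{\tilde V}$ is supported in dimension at most $d-1$, and $D_n$ is nef. Therefore $\chi(\tilde V,D_n)\leq\chi(W,D_n)+O(n^{d-2})$, and Riemann-Roch gives
\begin{equation}\label{second}
0\leq\frac{n^{d-1}}{(d-1)!}\Big(c_n\mu-\frac12(K_W\cdot N^{d-1})\Big)+O(n^{d-2}).
\end{equation}

Choose a $d$-form on $A$ whose pullback to $W$ is nonzero. Let $G\subset W$ be a prime divisor appearing in $\pi^*E$ with coefficient $j\geq1$. Each $x_i$ vanishes along $G$ to order at least $j$. So the pulled back form vanishes along $G$ to order at least $dj-1\geq(d-1)j$. Thus $K_W-(d-1)\pi^*E$ is linearly equivalent to an effective divisor, and $(K_W\cdot N^{d-1})\geq(d-1)\mu$. Now \eqref{second} gives $\liminf c_n\geq(d-1)/2$. This is the first assertion, since $\eps\beta_p-p=c_{p+1}+1$.

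\emph{a) implies c).} If $c_{n_0}=0$, then $c_n=0$ for all multiples $n$ of $n_0$, by \eqref{subadd} for the origin. Hence every $V$ computing $\eps$ has $d=1$, and \eqref{second} gives $\deg K_W\leq0$. As $W$ maps non-trivially to $A$, it has genus one. So its image $V$ is an elliptic curve.

\emph{c) implies b).} For $g=1$ this follows from Theorem \ref{A}, so assume that $g\geq2$. Then $\eps$ is an integer and $N$ is big. There are finitely many elliptic curves of degree $\eps$ through the origin. Call their strict transforms $C_1,\dots,C_r$.

These curves are disjoint. Indeed, two of them lie on the blow-up of an abelian surface in $A$. On that surface $N^2>0$ by c), while $N\cdot C_i=N\cdot C_j=0$ and $C_i^2=C_j^2=-1$. The Hodge index theorem gives $(C_i+C_j)^2<0$, so $C_i\cdot C_j=0$.

Let $X'\to X$ be the blow-up of $\bigcup C_i$, with exceptional divisor $F$. If $g=2$, then $X'=X$ and $F=\sum C_i$. We have $K_{X'}=(g-1)E+(g-2)F$. The conormal bundle of $C_i$ in $X$ is $\OO_{C_i}(E)^{\oplus(g-1)}$. Hence each component of $F$ is $C_i\times\mathbb P^{g-2}$, and on it $-E-F$ is the pullback of $\OO(1)$, which is nef.

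By Nakamaye's theorem \cite[Theorem 10.3.5]{Laz}, the augmented base locus of a nef and big divisor is the union of the positive-dimensional subvarieties on which it has top self-intersection zero. For $N$ on $X'$, this locus is $F$. So for some $j\gg0$ the stable base locus of $N'=jN-E-F$ is contained in $F$. As $N'$ is nef on $F$, it is nef.

Let $n\geq j(g-1)$, let $t=a/b=n/\eps+\eta$ with $\eta>0$, and choose a rational $\delta$ with $0<\delta<\min\{1,\eta\eps\}$. Then
$$tL-nE-K_{X'}-(1-\delta)F\equiv\big(n-j(g-1-\delta)\big)N+(g-1-\delta)N'+(\eta L-\delta E),$$
which is nef and big. Let $X'_b$ be the \'etale base change of $X'$ by $\lambda_b$, and let $E_b$ be the pullback of $E$. Kawamata-Viehweg vanishing gives $H^i(X'_b,L^{ab}\otimes P_\alpha(-nE_b))=0$ for all $i>0$ and all $\alpha$. These groups equal $H^i(A,\lambda_b^*I_0^n\otimes L^{ab}\otimes P_\alpha)$. Hence $\beta_{n-1}\leq n/\eps$ for all $n\geq j(g-1)$, which proves b).

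Finally, b) clearly implies a).
\end{proof}

\subsection{Testing a bound at a fixed order}

We return to arbitrary characteristic. The following lemma is a version of the zero estimate used by Nakamaye \cite{Nak}.

\begin{lemma}\label{zero}
Let $C\ni0$ be an irreducible curve generating $A$, and put $u=(\ell\cdot C)/\mult_0C$. Then $(\ell^g)\leq(gu)^g$.
\end{lemma}

\begin{proof}
Let $0\neq s\in H^0(L^m)$, and let $w,z\in A$ with $z-w\in C$. Apply Lemma \ref{diff} at $z$, taking for $c$ an exponent of the initial form of $s$ at $z$. We get $s_c\in H^0(L^{m+2})$ with $s_c(z)\neq0$ and $\ord_ws_c\geq\ord_ws-\ord_zs$. Intersecting its divisor with $w+C$ gives
$$\ord_ws\leq\ord_zs+(m+2)u.$$
Since $C$ generates $A$, every point of $A$ is a sum of $g$ points of $C$. Applying this to a point where $s$ does not vanish, we find $\ord_0s\leq g(m+2)u$. So $h^0(L^m)\leq(gum)^g/g!+O(m^{g-1})$, and the lemma follows.
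\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
We first show, by induction on $g$, that there is $\delta_g>0$ with the following property: no polarized abelian variety of dimension at most $g$ has Seshadri constant in $(\tau,\tau+\delta_g)$.

Consider first the $g$-dimensional pairs with $(\ell^g)\leq(g(\tau+1))^g$. Embedded by $L^3$, they have finitely many Hilbert polynomials. So they all occur in a smooth projective family with a section, over a scheme of finite type. For rational $u>\tau$, let $U_u$ be the locus where the Seshadri constant of $\OO(1)$ at the section exceeds $3u$. By Lemma \ref{open} these sets are open, and they increase as $u$ decreases to $\tau$. By Noetherianity they stabilize, which gives the required gap for these pairs.

Now suppose that $(\ell^g)>(g(\tau+1))^g$ and $\eps(\ell)>\tau$. Let $C$ be an irreducible curve through the origin. If $C$ generates $A$, then $(\ell\cdot C)/\mult_0C>\tau+1$ by Lemma \ref{zero}. Otherwise $C$ lies in a proper abelian subvariety $B$. Then $\eps(\ell|_B)\geq\eps(\ell)>\tau$, so by induction $(\ell\cdot C)/\mult_0C\geq\tau+\delta_{g-1}$. This proves the existence of $\delta_g$.

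Take $p\geq p_0=\lceil\tau(g-1)/\delta_g\rceil$. If $\eps(\ell)\leq\tau$, then $\beta_p\geq(p+1)/\tau$ by Theorem \ref{A}. If $\eps(\ell)>\tau$, the same theorem gives
$$\beta_p\leq\frac{p+g}{\tau+\delta_g}<\frac{p+1}\tau.\qedhere$$
\end{proof}

\section{Surjectivity of Gauss-Wahl maps}

For line bundles $L,M$ on $A$, the $p$-th Gauss-Wahl map is the restriction to the diagonal
$$\gamma^p_{L,M}:H^0\big(A\times A,I_{\mathrm{diag}}^p\otimes(L\boxtimes M)\big)\to H^0(A,\operatorname{Sym}^p\Omega_A\otimes L\otimes M).$$
Suppose that $L$ and $M$ both have class $\ell$, and let $c,d$ be positive integers. By \cite[Theorem 1.4]{Alv}, the map $\gamma^p_{cL,dM}$ is surjective when $\beta_p(\ell)<cd/(c+d)$. Theorem \ref{A} therefore gives the following.

\begin{corollary}
In any characteristic, $\gamma^p_{cL,dM}$ is surjective whenever
$$\frac{cd}{c+d}>\frac p{\eps(\ell)}+\min\left\{\frac g{\eps(\ell)},\ 1+\log g\right\}.$$
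\end{corollary}

For $c=d$ it thus suffices that $c>2p/\eps(\ell)+2+2\log g$. In comparison, \cite[Corollary 6.4]{Alv} requires characteristic zero and $c>2(p+g)/\eps(\ell)$.

\section{Further questions}

By the lower bound in Theorem \ref{A}, the coefficient of $p$ in its upper bound is optimal. By Theorem \ref{C}, in characteristic zero the error term $g/\eps(\ell)$ is optimal up to a factor $2$ when $\eps(\ell)^g=(\ell^g)$. In general, however, we have not been able to decide whether the logarithm is necessary.

\begin{question}
Is there a constant $C$, independent of $g$, such that $\beta_p(\ell)\leq p/\eps(\ell)+C\beta_0(\ell)$ for all $(A,\ell)$ and all $p$?
\end{question}

Such a constant must be at least $2$. Indeed, a complex principal polarization $\theta$ has $\beta_0(\theta)=1$ and $\beta_1(\theta)=2$ \cite[Examples 3.2 and 3.3]{Alv}, while for very general $\theta$ the constant $\eps(\theta)$ tends to infinity with $g$ \cite{Laz96}. By Proposition \ref{criterion} and the reduction in Section 4.4, a positive answer would follow from a bound $\rho\leq C\beta_0$ in positive characteristic, for a suitable choice of the parameters $x_1,\dots,x_g$.

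\end{document}
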